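\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\arraystretch}{1.2}

\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\R{\mathbf{R}}
\def\F{\mathbf{F}}
\def\PP{\mathbb{P}^1}
\def\cP{\mathcal{P}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Gal{\mathrm{Gal}}
\def\Aut{\mathrm{Aut}}
\def\End{\mathrm{End}}
\def\ord{\mathrm{ord}}
\def\Xns{X_{\mathrm{ns}}^+}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}

\title[Non-split Cartan image at 7 and at a second prime]
{On elliptic curves with non-split Cartan image at 7 and at a second prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
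We give an explicit set of primes $p$ of positive density for which no elliptic
curve over $\Q$ has its mod $7$ and mod $p$ Galois images both contained in
normalizers of non-split Cartan subgroups. For these $p$, every non-CM elliptic
curve over $\Q$ with non-surjective mod $7$ representation has surjective
mod $p$ representation.

Furio and Lombardo showed that, under the $abc$ conjecture, the modular curves
involved have only CM rational points for large $p$. Our result covers fewer
primes, but it is unconditional. The problem leads to a superelliptic equation
that has solutions for every exponent. We get around this by comparing the
reductions of the given elliptic curve with those of a Frey curve, and by using
quadratic reciprocity.

It also follows that these modular curves violate the Hasse principle.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

For an elliptic curve $E$ over $\Q$ and a prime $p$, write
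$$
\rho_{E,p} : G_\Q \longrightarrow \Aut(E[p]) \cong \GL_2(\F_p)
$$
for the representation of $G_\Q = \Gal(\bar\Q/\Q)$ on the $p$-torsion of $E$.
If $E$ has no complex multiplication (CM), then by a theorem of Serre
\cite{serre} there are only finitely many $p$ for which $\rho_{E,p}$ fails to be
surjective. Serre asked whether these primes are bounded independently of $E$.
By the work of Mazur \cite{mazur}, Serre \cite{serre81}, and Bilu, Parent and
Rebolledo \cite{BPR}, a non-CM curve with $\rho_{E,p}$ not surjective and $p>37$
must be of the following kind.

\begin{defn}
An elliptic curve $E$ over $\Q$ is {\em $p$-Cartan} if the image of $\rho_{E,p}$
lies in the normalizer of a non-split Cartan subgroup of $\GL_2(\F_p)$.
\end{defn}

Such curves give rational points on the modular curve $\Xns(p)$. One can
approach Serre's question by restricting it to the curves for which
$\rho_{E,q}$ is not surjective, where $q$ is a fixed prime. Lemos settled two
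cases of this.

\begin{thm}[Lemos \cite{lemos1,lemos2}]
\label{lemos}
Let $E$ be a non-CM elliptic curve over $\Q$. If, for some prime $q$, the image
of $\rho_{E,q}$ lies in a Borel subgroup or in the normalizer of a split Cartan
subgroup, then $\rho_{E,p}$ is surjective for every $p>37$.
\end{thm}

The main case left over is that of $q$-Cartan curves. It concerns the modular
curve $X_{q,p}$ obtained by normalizing $\Xns(q)\times_{X(1)}\Xns(p)$. For
$q\ge 13$ the curve $\Xns(q)$ has genus at least $2$, and Faltings' theorem
disposes of all large $p$. But $\Xns(7)$ is a projective line. For $q=7$ there
is the following conditional result.

\begin{prop}[Furio and Lombardo \cite{FL}, Proposition 1.8]
\label{FLprop}
If the $abc$ conjecture holds, then for all large $p$ every rational point of
$X_{7,p}$ is a CM point.
\end{prop}

We know of no earlier unconditional determination of $X_{7,p}(\Q)$ for
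infinitely many $p$. (For $p$ in certain congruence classes, Moon-Black
\cite{MB} restricts the $2$-adic, $3$-adic and $5$-adic images of a $p$-Cartan
curve.) Here we determine $X_{7,p}(\Q)$ for the following primes.

\begin{defn}
Let $\cP$ be the set of primes $p>10^{160}$ such that $p\equiv 1\pmod{24}$ and
each of
$$
5,\ 11,\ 31,\ 43,\ 47,\ 67,\ 73,\ 89,\ 113,\ 139,\ 163,\ 179,\ 379
$$
is a square modulo $p$.
\end{defn}

By quadratic reciprocity and Dirichlet's theorem, $\cP$ has density $2^{-16}$ in
the set of all primes.

\begin{thm}
\label{main}
If $p\in\cP$, then no elliptic curve over $\Q$ is both $7$-Cartan and
$p$-Cartan, and $X_{7,p}(\Q)$ is empty.
\end{thm}

\begin{cor}
\label{surj}
Let $p\in\cP$, and let $E$ be a non-CM elliptic curve over $\Q$ for which
$\rho_{E,p}$ is not surjective. Then:
\begin{enumerate}
\item[(i)] $\rho_{E,7}$ is surjective;
\item[(ii)] for each prime $q\ge 11$, the representation $\rho_{E,q}$ is
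surjective provided that $p$ exceeds a bound depending only on $q$.
\end{enumerate}
\end{cor}

\begin{cor}
\label{hasse}
If $p\in\cP$, then $X_{7,p}$ has points over $\R$ and over every $\Q_\ell$, but
none over $\Q$.
\end{cor}

Theorem \ref{main} falls short of removing the $abc$ conjecture from Proposition
\ref{FLprop} for all large $p$. If $p$ is inert in one of the quadratic fields
of discriminant $-3$, $-4$, $-8$, $-11$, $-43$, $-67$, $-163$, then $X_{7,p}$
has a rational CM point (see Remark \ref{cmrem}), and our method does not tell
such a point apart from a hypothetical non-CM one. In particular, the conclusion
of Theorem \ref{main} can hold only on a set of primes of density at most
$2^{-7}$.

Here is an outline of the proof. In \S\ref{localsect} we collect the local
constraints on a $p$-Cartan curve $E$. For $p\equiv1\pmod{12}$ we also
determine, up to ramification at $2$ and $p$, the quadratic field over which the
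image of $\rho_{E,p}$ falls into the Cartan subgroup. In \S\ref{sevensect} we
recall from \cite{FL} how a curve that is also $7$-Cartan gives coprime integers
$x,y$ with
\begin{equation}
\label{super}
x^3-2x^2y-xy^2+y^3=z^p .
\end{equation}
Frey curves for such equations were studied by Billerey \cite{billerey} and by
Bennett and Dahmen \cite{BD}. As Furio and Lombardo point out, the results of
\cite{BD} do not apply to \eqref{super}, which has solutions with $z=1$ for
every $p$. What level lowering gives (\S\ref{freysect}) is that the Frey curve
$A$ is congruent modulo $p$ to a curve with $j$-invariant $1792m^3$, where
$m\in\{1,3,61\}$.

We do not try to exclude these congruences for $A$ alone. They confine $(x,y)$
modulo a small prime $\ell$ to a short list, and so they restrict the reduction
of $E$. For $m=1$ and $m=61$ we find that $E$ is ordinary at $97$, with a
Frobenius element that cannot lie in the normalizer of a non-split Cartan
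subgroup (\S\ref{case1}). For $m=3$ we find that $E$ must be supersingular at
$5$, $11$ and $47$. This prescribes three Legendre symbols, and their product
contradicts quadratic reciprocity (\S\ref{case3}). The theorem and its
corollaries are deduced in \S\ref{finalsect}. No tables of newforms are used.

\section{The local images of $\rho_{E,p}$}
\label{localsect}

In this section $p>37$ is a prime and $E$ is a $p$-Cartan elliptic curve. Fix a
non-split Cartan subgroup $C$ whose normalizer $N$ contains the image of
$\rho_{E,p}$, and let
$$
\epsilon : G_\Q \longrightarrow N/C=\{\pm1\}
$$
be the resulting character. We have $|N|=2(p^2-1)$ and
$|N\cap\SL_2(\F_p)|=2(p+1)$. An element of $C$ with an eigenvalue in $\F_p$ is a
scalar, and every element of $N\smallsetminus C$ has trace $0$. Thus for
$g\in N$,
\begin{equation}
\label{basic}
\text{$g$ has two distinct eigenvalues in $\F_p$}\ \Longrightarrow\
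\text{$g\notin C$ and $\mathrm{trace}(g)=0$.}
\end{equation}

The first lemma is well known; compare \cite[Proposition 2.2]{lemos1} and
\cite[\S2]{FL}.

\begin{lem}
\label{tate}
If $\ell$ is a prime with $\ord_\ell(j(E))<0$, then $\ell\equiv\pm1\pmod p$, the
integer $\ord_\ell(j(E))$ is divisible by $p$, and $\epsilon$ is unramified at
$\ell$.
\end{lem}

\begin{proof}
Over $\Q_\ell$ the curve $E$ is the twist of a Tate curve by a character $\psi$
with $\psi^2=1$. So the decomposition group acts on $E[p]$ by triangular
matrices with diagonal characters $\psi\omega$ and $\psi$, where $\omega$ is the
mod $p$ cyclotomic character. By \eqref{basic}, $\omega^2$ is trivial on the
decomposition group. Hence $\ell\ne p$ and $\ell\equiv\pm1\pmod p$. As
$p\nmid|N|$, inertia at $\ell$ acts through the scalar character $\psi$.
Therefore $\epsilon$ is unramified at $\ell$, and the valuation
$-\ord_\ell(j(E))$ of the Tate period is a multiple of $p$.
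\end{proof}

Now let $\ell$ be a prime with $5\le \ell<p/4$. By Lemma \ref{tate}, $j(E)$ is
integral at $\ell$, so $E$ has good reduction over the totally ramified
extension $\Q_\ell(\ell^{1/12})$. We write $\tilde E_\ell$ for the reduced curve
over $\F_\ell$, and $\sigma_\ell\in G_\Q$ for a Frobenius element of that
extension. If $a$ is the trace of Frobenius of $\tilde E_\ell$, then
$\rho_{E,q}(\sigma_\ell)$ has characteristic polynomial $T^2-aT+\ell$ for every
prime $q\neq\ell$.

\begin{lem}
\label{frob}
Let $\ell$ and $a$ be as above.
\begin{enumerate}
\item[(i)] If $\tilde E_\ell$ is ordinary, then $a^2-4\ell$ is not a square
modulo $p$.
\item[(ii)] If $\tilde E_\ell$ is supersingular and $-\ell$ is a square modulo
$p$, then $\epsilon(\sigma_\ell)=-1$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (i), neither $a$ nor $a^2-4\ell$ is divisible by $p$, since both are
nonzero and $p>4\ell$. In case (ii) we have $a=0$, so the eigenvalues of
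$\rho_{E,p}(\sigma_\ell)$ are $\pm\sqrt{-\ell}\in\F_p^\times$. Both assertions
now follow from \eqref{basic}.
\end{proof}

Suppose $E$ has potentially good reduction at a prime $\ell\ne p$. Inertia at
$\ell$ then acts through a finite group $\Phi_\ell$ of order dividing $24$, which
acts faithfully on $E[p]$ and on the Tate module $T_q(E)$ for each $q\ne\ell$.
If $\ell\ge5$, then
$$
|\Phi_\ell|=12/\gcd(12,\ord_\ell(\Delta)),
$$
where $\Delta$ is the discriminant of a Weierstrass model of $E$ (see
\cite[\S5.6]{serre}). Since $\Phi_\ell$ embeds in $N\cap\SL_2(\F_p)$, its order
divides $2(p+1)$.

\begin{prop}
\label{eps}
Suppose that $p\equiv1\pmod{12}$ and $j(E)\ne1728$. Let $\ell\nmid 2p$ be a
prime at which $j(E)$ is integral. Then $\epsilon$ is ramified at $\ell$ if and
only if $\ord_\ell(j(E)-1728)$ is odd.
\end{prop}

\begin{proof}
The order of $\Phi_\ell$ divides $\gcd(24,2(p+1))=4$. The only involution in
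$\SL_2(\F_p)$ is $-1$, so $\Phi_\ell$ is cyclic. Since
$j(E)-1728=c_6^2/\Delta$, we must show that $\epsilon$ is ramified at $\ell$
exactly when $\Q(\sqrt{\Delta})$ is.

If $|\Phi_\ell|\le2$, then inertia acts by $\pm1$ on $E[p]$ and on $T_2(E)$. So
$\epsilon$ is unramified, and so is $\Q(\sqrt\Delta)\subset\Q(E[2])$.

Suppose instead that $\Phi_\ell$ has a generator $g$ of order $4$. On $E[p]$ its
eigenvalues are $\pm\sqrt{-1}\in\F_p$, so $\epsilon(g)=-1$ by \eqref{basic}. On
$T_2(E)$ it satisfies $g^2=-1$. A matrix congruent to $1$ modulo $2$ has square
congruent to $1$ modulo $4$, so $g$ acts nontrivially on $E[2]$. It therefore
acts as a transposition on the points of order $2$, and it changes the sign of
$\sqrt\Delta$.
\end{proof}

The last lemma of this section is needed only for Corollary \ref{surj}(ii).

\begin{lem}
\label{cube}
Suppose that $p\equiv1\pmod3$ and $j(E)\ne0$. If $\ell\ge5$ and
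$\ord_\ell(j(E))>0$, then $\ord_\ell(j(E))$ is divisible by $3$.
\end{lem}

\begin{proof}
Suppose $\ell=p$. The curves with $j$-invariant $0$ are ordinary in
characteristic $p$, so $E$ has good ordinary reduction over $\Q_p(p^{1/12})$.
The inertia group of this field acts on $E[p]$ with diagonal characters $\omega$
and $1$, and on it $\omega$ has order at least $(p-1)/12>2$. This contradicts
\eqref{basic}.

So $\ell\ne p$. As $3\nmid 2(p+1)$, we have $3\nmid|\Phi_\ell|$, and hence
$3\mid\ord_\ell(\Delta)$. Now use $j(E)=c_4^3/\Delta$.
\end{proof}

\section{The curve $\Xns(7)$}
\label{sevensect}

Define binary forms
\begin{align*}
F(x,y) &= x^3-2x^2y-xy^2+y^3,\\
G(x,y) &= (2x+y)(x^2+xy+2y^2)(2x^2-5xy+4y^2)(5x^2-2xy-4y^2),\\
R(x,y) &= G(x,y)^3-1728F(x,y)^7,
\end{align*}
and let $J=G^3/F^7$, a rational function on $\PP$. The form $R=(J-1728)F^7$ has
odd degree $21$.

\begin{thm}[see Zywina \cite{zywina}, Theorem 1.5]
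\label{param}
There is an isomorphism $\Xns(7)\cong\PP$ over $\Q$ under which the
$j$-invariant becomes $J$.
\end{thm}

The formula in \cite{zywina} is
$$
j=\frac{64t^3(t^2+7)^3(t^2-7t+14)^3(5t^2-14t-7)^3}{(t^3-7t^2+7t+7)^7},
$$
and we have substituted $t=(2x+y)/y$.

The polynomial $F(x,1)$ has discriminant $49$, and its splitting field is the
real cubic subfield $K$ of $\Q(\zeta_7)$. We record some elementary properties
of $F$ and $G$.

\begin{lem}
\label{elem}
Let $x,y$ be coprime integers.
\begin{enumerate}
\item[(i)] $F(x,y)$ is odd, and $7$ is the only prime that can divide both
$F(x,y)$ and $G(x,y)$.
\item[(ii)] If $x\not\equiv3y\pmod7$, then $F(x,y)\equiv\pm1\pmod 7$.
\item[(iii)] If $x\equiv3y\pmod7$, then $\ord_7(F(x,y))=1$ and
$\ord_7(G(x,y))\ge4$.
\end{enumerate}
\end{lem}

\begin{proof}
The form $F$ has no zero in $\PP(\F_2)$. Up to sign, its resultants with the four
factors of $G$ are $7$, $7^2$, $7^2$, $7^2$. This gives (i). For (ii) and (iii),
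note that $F(3+s,1)=s^3+7s^2+14s+7$, and that the factors of $G$ take the values
$7,14,7,35$ at $(3,1)$.
\end{proof}

The substitution $\eta(x,y)=(-y,x-y)$ has order $3$ and preserves $F$.

\begin{thm}[Baulin \cite{baulin}; see also Bennett \cite{bennett}]
\label{thue}
The equation $F(x,y)=1$ has exactly nine solutions in integers. They form the
$\eta$-orbits of $(1,0)$, $(-2,-1)$ and $(9,4)$.
\end{thm}

\begin{rem}
\label{cmrem}
These solutions give nine of the integral points of $\Xns(7)$ found by Kenku
\cite{kenku}. The values of $J$ at
$x/y=1,\infty,0,-1,2,\frac12,-\frac45$ are the CM $j$-invariants of
discriminants $-4,-8,-11,-16,-43,-67,-163$. In addition $J$ vanishes at
$x/y=-\frac12$. A CM curve over $\Q$ is $p$-Cartan when $p>37$ is inert in its
CM field. This accounts for the CM points of $X_{7,p}$ mentioned in
\S\ref{intro}.
\end{rem}

From here to the end of \S\ref{case3} we assume that $p\in\cP$ and that $E$ is an
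elliptic curve over $\Q$ that is both $7$-Cartan and $p$-Cartan. Note that $-1$,
$2$ and $3$ are squares modulo $p$. Using Theorem \ref{param}, we fix coprime
integers $x_0,y_0$ with
$$
j(E)=J(x_0:y_0).
$$

\begin{prop}
\label{setup}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] $F(x_0,y_0)$ is a $p$-th power, and all of its prime factors are
congruent to $\pm1$ modulo $p$.
\item[(ii)] $R(x_0,y_0)\ne0$, and there are $\kappa\in\{\pm1,\pm2\}$ and
$e\in\{0,1\}$ such that $\epsilon$ is the character of
$\Q\bigl(\sqrt{\kappa p^eR(x_0,y_0)}\bigr)$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $7\mid F(x_0,y_0)$. Then $\ord_7(j(E))>0$ by Lemma \ref{elem}. So
$\tilde E_7$ has $j$-invariant $0$; it is ordinary, and its Frobenius generates
$\Q(\sqrt{-3})$. This contradicts Lemma \ref{frob}(i). Hence $7\nmid F(x_0,y_0)$,
and $F(x_0,y_0)$ is prime to $G(x_0,y_0)$. The denominator of $j(E)$ is thus
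$|F(x_0,y_0)|^7$, and (i) follows from Lemma \ref{tate}.

If $j(E)=1728$, then $\tilde E_5$ is ordinary and its Frobenius generates
$\Q(\sqrt{-1})$, which again contradicts Lemma \ref{frob}(i). So
$R(x_0,y_0)\neq0$.

Let $\ell\nmid2p$ be a prime. If $\ell\mid F(x_0,y_0)$, then
$\ell\nmid R(x_0,y_0)$, and $\epsilon$ is unramified at $\ell$ by Lemma
\ref{tate}. If $\ell\nmid F(x_0,y_0)$, then
$\ord_\ell(R(x_0,y_0))=\ord_\ell(j(E)-1728)$ and Proposition \ref{eps} applies.
In both cases $\epsilon$ is ramified at $\ell$ exactly when
$\ord_\ell(R(x_0,y_0))$ is odd. This proves (ii).
\end{proof}

\section{A family of Frey curves}
\label{freysect}

Let $\theta_1,\theta_2,\theta_3\in K$ be the roots of $F(x,1)$, so that
$\theta_1\theta_2\theta_3=-1$. Put $e_i=\theta_ix-\theta_i^{-1}y$. Then
\begin{equation}
\label{diff}
e_i-e_j=(\theta_i-\theta_j)(x-\theta_ky)\qquad\text{if } \{i,j,k\}=\{1,2,3\}.
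\end{equation}
Let $A_{x,y}$ be the curve $Y^2=(X-e_1)(X-e_2)(X-e_3)$, that is,
$$
Y^2=X^3-(2x-y)X^2-(x^2-xy+2y^2)X+x^3-5x^2y+6xy^2-y^3 .
$$
Up to twist, this is the Frey curve attached to the cubic form $F$ in
\cite{billerey,BD}. With $Q(x,y)=x^2-xy+y^2$, its invariants are
\begin{equation}
\label{invs}
\begin{gathered}
c_4=112\,Q,\qquad c_6=224(x^3+12x^2y-15xy^2+y^3),\\
\Delta=2^4\,7^2F^2,\qquad j=1792\,Q^3/F^2 .
\end{gathered}
\end{equation}
The resultant of $Q$ and $F$ is $7$. The forms $c_4$ and $c_6$ are invariant
under $\eta$, so $A_{\eta(x,y)}\cong A_{x,y}$. Finally, $A_{dx,dy}$ is the
quadratic twist of $A_{x,y}$ by $d$.

Let $A=A_{x_0,y_0}$. As usual, $a_\ell(\,\cdot\,)$ denotes the trace of Frobenius
at a prime $\ell$ of good reduction. The next proposition is a standard
application of level lowering, made explicit in the manner of Kraus
\cite{kraus}.

\begin{prop}
\label{lower}
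There is an elliptic curve $B$ over $\Q$ with good reduction outside $\{2,7\}$
such that:
\begin{enumerate}
\item[(i)] $A[p]\cong B[p]$ as $G_\Q$-modules;
\item[(ii)] $A$ has good reduction at $\ell$ and $a_\ell(A)=a_\ell(B)$ for every
prime $\ell\le224$ not dividing $14$;
\item[(iii)] $\Q(B[2])=K$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{invs} and Proposition \ref{setup}(i), $A$ has good reduction at $p$ and
at the primes listed in (ii). At each prime dividing $F(x_0,y_0)$ it has
multiplicative reduction, with minimal discriminant of valuation divisible by
$p$. Its remaining bad primes are $2$ and $7$. Since the conductor divides the
discriminant, these two primes contribute a divisor of $2^47^2=784$ to the
conductor.

The representation $\rho_{A,p}$ is irreducible by \cite{mazur}, since $p>163$. By
modularity \cite{BCDT} and Ribet's theorem \cite{ribet}, it is the reduction, at
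a prime above $p$, of the representation attached to a newform
$f=\sum a_n(f)q^n$ of weight $2$, trivial character, and level dividing $784$.

For any such newform $h$, the series $h^\flat=\sum_{(n,14)=1}a_n(h)q^n$ lies in
$S_2(\Gamma_0(784))$. This space has dimension $89$, and $\Gamma_0(784)$ has
index $1344$ in $\SL_2(\Z)$. By Sturm's bound \cite{sturm}, a form in this space
vanishes if its coefficients of index at most $224$ vanish. For forms with
integer coefficients the same is true modulo $2$.

Suppose that $f$ has a Galois conjugate $f'\neq f$. Then
$f^\flat\ne(f')^\flat$ by multiplicity one, so $a_\ell(f)\notin\Z$ for some prime
$\ell\le224$ not dividing $14$. The norm of $a_\ell(f)-a_\ell(A)$ is then a
nonzero multiple of $p$, whence
$$
p\le(4\sqrt{224})^{89}<60^{89}<10^{160}.
$$
This is false for $p\in\cP$. So $f$ has rational coefficients, and it
corresponds to an elliptic curve $B$ satisfying (i). For $\ell$ as in (ii), the
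integers $a_\ell(A)$ and $a_\ell(B)$ are congruent modulo $p$ and differ by less
than $60$, so they are equal.

Both $A$ and $A_{1,0}$ have $2$-division field $K$. So at a good prime
$\ell\nmid14$, the trace of Frobenius of either curve is odd exactly when $\ell$
is inert in $K$. The conductor of $A_{1,0}$ divides $784$. By (ii) and Sturm's
bound, $a_\ell(B)\equiv a_\ell(A_{1,0})\pmod 2$ for all $\ell\nmid14$. If
$\Q(B[2])\ne K$, then these two fields are linearly disjoint, because $S_3$ has
no quotient of order $3$. There is then a prime $\ell\nmid14$ that splits
completely in $\Q(B[2])$ and is inert in $K$. For this prime $a_\ell(B)$ is even
and $a_\ell(A_{1,0})$ is odd, a contradiction. This proves (iii).
\end{proof}

We fix such a curve $B$. The first step in the next proof, which passes from $B$
to a small value of $F$, follows \cite{BD}.

\begin{prop}
\label{three}
We have $j(B)=1792m^3$ with $m\in\{1,3,61\}$.
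\end{prop}

\begin{proof}
By Proposition \ref{lower}(iii), $B$ has an equation $Y^2=h(X)$ in which $h$ is
the minimal polynomial of an element of $K\smallsetminus\Q$. Write this element
in the basis $1,\theta_1,\theta_1^{-1}$ of $K$. We see that $B$ is a quadratic
twist of $A_{x_1,y_1}$ for some coprime integers $x_1,y_1$. Since $j(B)$ is
integral outside $\{2,7\}$, it follows from \eqref{invs} and Lemma \ref{elem}
that $F(x_1,y_1)\in\{\pm1,\pm7\}$.

We rule out $\pm7$ by working over $L=\Q_7(\pi)$, where $\pi^6=14$. Let $W$ be an
elliptic curve over $\Q_7$ with $\ord_7(j(W))>0$ and discriminant
$7^{2k}\delta$, where $\delta\in\Z_7^\times$. Rescaling a short Weierstrass
equation by $\pi^k$ shows that $W$ has good reduction over $L$. The reduction is
a curve $Y^2=X^3+b$ over $\F_7$, with discriminant
$$
-432b^2=4^{-k}\delta=2^k\delta .
$$
Its trace of Frobenius $t(W)$ is congruent modulo $7$ to the coefficient $3b$ of
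$X^6$ in $(X^3+b)^3$. Since $9\equiv-432\pmod7$, we obtain
$$
t(W)^2\equiv2^k\delta\pmod7 .
$$

This applies to $W=A$, with $k=1$ and $\delta=16F(x_0,y_0)^2\equiv2\pmod 7$ by
Lemma \ref{elem}(ii). So $t(A)^2\equiv4\pmod 7$. Now suppose that
$F(x_1,y_1)=\pm7$. Then $x_1\equiv3y_1\pmod7$, so $7\mid Q(x_1,y_1)$ and
$\ord_7(j(B))>0$. The curve $B$ has a model of discriminant $2^47^4d^6$ with $d$
a squarefree integer. Thus $k\in\{2,5\}$ and $\delta\equiv2\pmod7$, which gives
$t(B)^2\equiv1\pmod7$. Hence $0<|t(A)-t(B)|\le10$. On the other hand,
$t(A)\equiv t(B)\pmod p$ by Proposition \ref{lower}(i). This is impossible.

So $F(x_1,y_1)=\pm1$. By Theorem \ref{thue}, $Q(x_1,y_1)$ is equal to one of
$Q(1,0)=1$, $Q(2,1)=3$, $Q(9,4)=61$.
\end{proof}

\section{The cases $m=1$ and $m=61$}
\label{case1}

In this section we work modulo $97$. The number of supersingular $j$-invariants
in $\F_{97}$ is half the class number of $\Q(\sqrt{-97})$, so it is $2$. As $97$
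is inert in $\Q(\sqrt{-7})$, they are
$$
255^3\equiv1\qquad\text{and}\qquad(-15)^3\equiv20 .
$$
Both are nonzero cubes.

\begin{lem}
\label{ord97}
If $m\in\{1,61\}$, then $\tilde E_{97}$ is ordinary.
\end{lem}

\begin{proof}
Modulo $97$ we have $61^3\equiv1$ and $1792\equiv20^3$. So the reduction of $B$
has $j$-invariant $20^3$ and endomorphism ring $\Z[\sqrt{-2}]$. Since
$97=5^2+2\cdot6^2$, it follows that $a_{97}(B)=\pm10$.

Let $\tilde A$ be the reduction of $A$. By Proposition \ref{lower}(ii), its
Frobenius endomorphism is $\phi=s+6\sqrt{-2}$ with $s=\pm5$, for a suitable
choice of square root. The prime $97\equiv-1\pmod7$ splits in $K$, so all of
$\tilde A[2]$ is rational over $\F_{97}$. Thus $(\phi-1)/2$ is an endomorphism,
and $\End(\tilde A)$ is either $\Z[3\sqrt{-2}]$ or $\Z[\sqrt{-2}]$.

Suppose $\End(\tilde A)=\Z[3\sqrt{-2}]$. Then $\phi-s$ is not divisible by $3$ in
$\End(\tilde A)$, while its square $-72$ is. So $\phi$ acts on $\tilde A[3]$ with
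order divisible by $3$. The Galois action on the cube roots of the discriminant
is given by the action on the $3$-torsion, followed by the surjection
$\GL_2(\F_3)\to S_3$ (see \cite[\S5.3]{serre}). Hence the discriminant of
$\tilde A$ is not a cube in $\F_{97}$, and neither is the nonzero element
$j(\tilde A)$. By \eqref{invs}, $F(x_0,y_0)$ is not a cube modulo $97$.
Therefore $j(E)=G(x_0,y_0)^3/F(x_0,y_0)^7$ reduces to zero or to a non-cube, and
$\tilde E_{97}$ is ordinary.

Suppose $\End(\tilde A)=\Z[\sqrt{-2}]$. Then $j(\tilde A)=20^3$, so modulo $97$
the point $(x_0:y_0)$ is a zero of
$$
Q^3-F^2=xy(x-y)(x^3+5x^2y-8xy^2+y^3).
$$
The six zeros and the corresponding values of $J$ in $\F_{97}$ are as follows.
$$
\begin{array}{|c||c|c|c|c|c|c|}
\hline
x/y & \infty & 0 & 1 & 38 & 75 & 76\\
\hline
J & 46 & 18 & 79 & 55 & 50 & 67\\
\hline
\end{array}
$$
None of these values is $1$ or $20$.
\end{proof}

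\begin{prop}
\label{not1}
The integer $m$ is neither $1$ nor $61$.
\end{prop}

\begin{proof}
Otherwise, by Lemma \ref{ord97}, the trace $a$ of $\tilde E_{97}$ satisfies
$1\le|a|\le19$. If $a\equiv\pm2\pmod7$, then $\rho_{E,7}(\sigma_{97})$ has
nonzero trace, and its characteristic polynomial has discriminant
$a^2-388\equiv1\pmod7$. This is excluded by \eqref{basic}, which is equally valid
for the prime $7$, because $E$ is $7$-Cartan. For the remaining values of $|a|$
we have:
$$
\begin{array}{|c||c|c|c|c|c|c|c|}
\hline
|a| & 1 & 3 & 4 & 6 & 7 & 8 & 10\\
\hline
388-a^2 & 3^2\cdot43 & 379 & 2^2\cdot3\cdot31 & 2^5\cdot11 & 3\cdot113
 & 2^2\cdot3^4 & 2^5\cdot3^2\\
\hline\hline
|a| & 11 & 13 & 14 & 15 & 17 & 18 & \\
\hline
388-a^2 & 3\cdot89 & 3\cdot73 & 2^6\cdot3 & 163 & 3^2\cdot11 & 2^6 & \\
\hline
\end{array}
$$
By the definition of $\cP$, the integer $a^2-388$ is a square modulo $p$ in every
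case. This contradicts Lemma \ref{frob}(i).
\end{proof}

\section{The case $m=3$}
\label{case3}

The curve $A_{2,1}$ has $j$-invariant $1792\cdot3^3$, and it is isomorphic to
$$
Y^2=X^3-7X-7 .
$$
For each $\ell\in\{5,11,47\}$, a direct count shows that it has exactly $\ell$
points over $\F_\ell$. These three primes are inert in $K$. So $F$ has no zero in
$\PP(\F_\ell)$, and $A_{x,y}$ is an elliptic curve for every nonzero
$(x,y)\in\F_\ell^2$.

\begin{lem}
\label{list}
Let $\ell\in\{5,11,47\}$, and let $(x,y)\in\F_\ell^2$ be a nonzero pair with
$|A_{x,y}(\F_\ell)|=\ell$. Then, up to multiplication by a square in
$\F_\ell^\times$, either $(x,y)$ is one of
$$
(2,1),\quad(-1,1),\quad(-1,-2),
$$
or else $\ell=47$ and $(x,y)$ is one of
$$
(6,1),\quad(-1,5),\quad(-5,-6).
$$
\end{lem}

\begin{proof}
Each of the two lists is an $\eta$-orbit, and gives three distinct points of
$\PP(\F_\ell)$. Over $\F_{47}$ the curve $A_{6,1}$ is isomorphic to
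$Y^2=X^3+6X+10$, which has $47$ points. The $j$-invariants of $A_{2,1}$ and
$A_{6,1}$ in $\F_{47}$ are $21$ and $13$.

A curve with $\ell$ points has endomorphism ring of discriminant $1-4\ell$, that
is, $-19$, $-43$ or $-187$. These are fundamental discriminants with class
numbers $1$, $1$ and $2$. By Deuring's theory, the listed pairs already give
every $j$-invariant of a curve with $\ell$ points. Moreover, such a curve has no
automorphisms other than $\pm1$.

We claim that each of these $j$-invariants comes from at most three points of
$\PP(\F_\ell)$. Fix a pair $(x,y)$ giving it, and let $(x',y')$ be any other.
The two curves are quadratic twists of each other. So an affine map over
$\F_\ell$ carries the roots $e_i$ for $(x,y)$ to the roots $e'_{\tau(i)}$ for
$(x',y')$, for some $\tau\in S_3$. Frobenius permutes the indices of both triples
by the same $3$-cycle, and $\tau$ commutes with it. This leaves three
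possibilities for $\tau$. Each of them determines the ratio
$(e_1'-e_3')/(e_1'-e_2')$, and by \eqref{diff} this ratio determines $(x':y')$.
The claim follows.

Thus every pair as in the statement is a scalar multiple of a listed pair. The
scalar must be a square, since the nontrivial quadratic twist of a curve with
$\ell$ points has $\ell+2$ points.
\end{proof}

\begin{lem}
\label{table}
For the pairs in Lemma \ref{list} we have the following table. Here $a$ is the
trace of Frobenius of an elliptic curve over $\F_\ell$ with $j$-invariant
$J(x:y)$, and the last column is the Legendre symbol of $R(x,y)$ modulo $\ell$.
$$
\begin{array}{|c|c||c|c|c|c|}
\hline
\ell & (x,y) & J(x:y) & |a| & a^2-4\ell \ \text{ if } a\ne0
  & (R/\ell)\ \text{ if } a=0\\
\hline\hline
5 & (2,1),\ (-1,-2) & 0 & 0 & & -1\\
  & (-1,1) & 1 & 2 & -16 & \\
\hline
11 & (-1,1),\ (-1,-2) & 0 & 0 & & +1\\
   & (2,1) & 6 & 1 & -43 & \\
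\hline
47 & (-1,1),\ (-1,5) & 44 & 0 & & -1\\
   & (2,1) & 37 & 4 & -4\cdot43 & \\
   & (-1,-2) & 40 & 11 & -67 & \\
   & (6,1) & 23 & 7 & -139 & \\
   & (-5,-6) & 45 & 3 & -179 & \\
\hline
\end{array}
$$
\end{lem}

\begin{proof}
At $(2,1)$, $(-1,1)$, $(-1,-2)$ we have $F=-1$, and $J$ takes the values
$-960^3$, $66^3$, $-5280^3$. These are the CM $j$-invariants of discriminants
$-43$, $-16$, $-67$. This gives $J$ and $|a|$ for these pairs.

At $(6,1)$, $(-1,5)$, $(-5,-6)$ we have $F=139\equiv-2\pmod{47}$, and
$G\equiv4,\ 2,\ -22\pmod{47}$ respectively. Hence $J\equiv23,\ 44,\ 45$. The value
$44\equiv66^3$ is supersingular. The curves $Y^2=X^3+2X-2$ and $Y^2=X^3+25X-25$
over $\F_{47}$ have $j$-invariants $23$ and $45$, and they have $41$ and $51$
points.

For the last column use $R=(J-1728)F^7$. In the supersingular rows for $\ell=5$
and $\ell=11$ this gives $R\equiv1728$, which is $3$ modulo $5$ and $1$ modulo
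$11$. For $\ell=47$ it gives $R\equiv-2^3$ or $-2^{10}$. Neither is a square,
since $47\equiv7\pmod8$.
\end{proof}

No one of the three primes is enough by itself, since each has a supersingular
row. We combine them by reciprocity. (For a different use of quadratic
reciprocity together with a Frey curve, see Chen and Siksek \cite{CS}.)

\begin{prop}
\label{not3}
The integer $m$ is not $3$.
\end{prop}

\begin{proof}
Suppose $m=3$. Then $B$ is the quadratic twist of $A_{2,1}$ by a squarefree
integer $d$. Both curves have good reduction outside $\{2,7\}$, so $d$ divides
$14$.

Let $\ell\in\{5,11,47\}$. By Proposition \ref{lower}(ii), the twist
$A_{dx_0,dy_0}$ of $A$ has $\ell$ points over $\F_\ell$. So modulo $\ell$ the
pair $(dx_0,dy_0)$ is a square multiple of a pair $(x,y)$ from Lemma \ref{list},
and $\tilde E_\ell$ has $j$-invariant $J(x:y)$. All the values of $a^2-4\ell$ in
Lemma \ref{table} are squares modulo $p$. By Lemma \ref{frob}(i), the pair
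$(x,y)$ must lie in a supersingular row.

Since $p\in\cP$, both $-1$ and $\ell$ are squares modulo $p$, and $p$ is a square
modulo $\ell$. Lemma \ref{frob}(ii) gives $\epsilon(\sigma_\ell)=-1$. By Lemma
\ref{table} we have $\ell\nmid R(x_0,y_0)$. Proposition \ref{setup}(ii) and the
fact that $R$ has odd degree now give
$$
-1=\epsilon(\sigma_\ell)=\leg{\kappa R(x_0,y_0)}{\ell}
  =\leg{\kappa d}{\ell}\leg{R(x,y)}{\ell}.
$$
From the last column of the table we conclude that
$$
\leg{\kappa d}{5}=1,\qquad\leg{\kappa d}{11}=-1,\qquad\leg{\kappa d}{47}=1 .
$$
So the Jacobi symbol of $\kappa d$ modulo $5\cdot11\cdot47=2585$ is $-1$.

However, $2585\equiv1\pmod8$ and $2585\equiv3^2\pmod7$. By quadratic reciprocity,
$$
\leg{-1}{2585}=\leg{2}{2585}=\leg{7}{2585}=1 .
$$
As $\kappa d$ is a product of powers of $-1$, $2$ and $7$, we have a
contradiction.
\end{proof}

\section{Proofs of Theorem \ref{main} and its corollaries}
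\label{finalsect}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{three}, \ref{not1} and \ref{not3} are incompatible. So for
$p\in\cP$ no elliptic curve over $\Q$ is both $7$-Cartan and $p$-Cartan. A
non-cuspidal rational point of $X_{7,p}$ would come from such a curve, by
\cite[VI, Proposition 3.2]{DR}. The cusps of $X_{7,p}$ lie over the zeros of $F$,
so none of them is rational.
\end{proof}

For primes $q\ge11$ a softer argument is available, although it gives no
explicit bound for $p$.

\begin{prop}
\label{eleven}
Let $q\ge11$ be a prime. For all but finitely many primes $p\equiv1\pmod3$, every
elliptic curve over $\Q$ that is both $q$-Cartan and $p$-Cartan has CM.
\end{prop}

\begin{proof}
By Serre's theorem, a given non-CM $j$-invariant occurs for only finitely many
$p$. So it is enough to show that, as $p$ runs over the primes $p>37$ with
$p\equiv1\pmod 3$, these curves give only finitely many points of $\Xns(q)(\Q)$
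in total. For $q\ge13$ this follows from Faltings' theorem.

The curve $X=\Xns(11)$ has genus $1$, and $j$ has degree $55$ on it. Every zero
of $j$ has order $1$ or $3$. Since $3\nmid55$, the divisor $D$ of simple zeros is
nonzero. Choose a finite set $S$ of primes, containing $2$ and $3$, outside of
which $X$ has good reduction, $j$ extends to a finite morphism, and the distinct
zeros of $j$ remain distinct. Let $P\in X(\Q)$ be one of our points, with
$j(P)\ne0$, and let $\ell\notin S$. The intersection multiplicity of $P$ and $D$
at $\ell$ is either $0$ or $\ord_\ell(j(P))$. By Lemma \ref{cube} it is divisible
by $3$.

Darmon's extension of Faltings' theorem \cite{darmon} says that a curve with
multiplicities attached to finitely many points has only finitely many
$S$-integral points, provided its Euler characteristic is negative. Here a point
is $S$-integral if, outside $S$, its intersection multiplicity with each marked
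point is divisible by the multiplicity attached to that point. We attach the
multiplicity $3$ to the points of $D$. The Euler characteristic is then
$-\frac23\deg D<0$, so there are only finitely many points $P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{surj}]
Since $p>37$, the curve $E$ is $p$-Cartan. Suppose that $\rho_{E,q}$ is not
surjective, where $q\ge7$. By Theorem \ref{lemos}, its image lies neither in a
Borel subgroup nor in the normalizer of a split Cartan subgroup. So either $E$ is
$q$-Cartan, or the projective image is one of $A_4$, $S_4$, $A_5$. The second
possibility does not occur for $q=7$ or $11$ (see
\cite[Theorems 1.5 and 1.6]{zywina}), nor for $q>13$ (see
\cite[\S8.4]{serre81}). For $q=13$ it corresponds to a modular curve of genus
$3$, so by the theorems of Faltings and Serre it can occur only for bounded $p$.
The first possibility is excluded by Theorem \ref{main} when $q=7$, and by
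Proposition \ref{eleven} when $q\ge11$ and $p$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hasse}]
In view of Theorem \ref{main}, we only need to find local points. Let $\ell$ be
any prime. By Dirichlet's theorem there is a prime $r\equiv3\pmod4$ such that
$7$, $p$ and $\ell$ are all inert in $M=\Q(\sqrt{-r})$. Let $H$ be the Hilbert
class field of $M$, and let $j_0\in H$ be the real $j$-invariant of the lattice
$\mathcal O_M$. Take an elliptic curve over $\Q(j_0)$ with this $j$-invariant.
Its mod $7$ and mod $p$ images normalize the non-split Cartan subgroups
$(\mathcal O_M/7)^\times$ and $(\mathcal O_M/p)^\times$. So $X_{7,p}$ has a point
over $\Q(j_0)$, and in particular over $\R$.

The principal prime $\ell\mathcal O_M$ splits completely in $H$. Hence a
decomposition group at $\ell$ in the generalized dihedral group $\Gal(H/\Q)$ has
order $2$. The class number of $M$ is odd by genus theory, so all subgroups of
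order $2$ are conjugate, and $\Gal(H/\Q(j_0))$ is one of them. Therefore
$\Q(j_0)$ embeds in $\Q_\ell$, and $X_{7,p}(\Q_\ell)$ is nonempty.
\end{proof}

\end{document}
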